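\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\F}{\mathcal F_q(\mathcal H_\R)}
\newcommand{\g}{\Gamma_q(\mathcal H_\R)}
\newcommand{\tens}{\otimes}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}{Remark}

\title{Factoriality of $q$-Gaussian algebras\\ by separation of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof, free of estimates, of Ricard's theorem that a single
$q$-Gaussian generates a maximal abelian subalgebra of $\g$ for every
$-1<q<1$, so that $\g$ is a factor when $\dim\cH\ge2$.
\end{abstract}

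\section{Introduction}

The $q$-commutation relations
$$l^*(f)\,l(g)-q\,l(g)\,l^*(f)=(f,g)\,Id,\qquad -1<q<1,$$
go back to Frisch and Bourret \cite{FB}, and were realized on a deformed Fock
space by Bo\.zejko and Speicher \cite{BS}. The operators $W(e)=l(e)+l^*(e)$,
with $e$ in a real Hilbert space $\cH_\R$, generate the $q$-Gaussian von Neumann
algebra $\g$. Its factoriality was obtained in \cite{BKS} in infinite
dimension, and by \'Sniady \cite{Sn} in large finite dimension. Ricard
\cite{Ri} reached every dimension $\ge2$ by proving that $W(e)''$ is maximal
abelian.

Ricard conjugates by a weakly null sequence of symmetries of $W(e)''$, expands
words by the Wick formula, and estimates the resulting terms. The simplest
version of this argument known to us is that of Skalski and Wang \cite{SW},
who derive the estimates from the geometric decay of the commutators between
left and right operators. Related arguments appear in \cite{BM,We} and recently
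in \cite{Ya}. For finitely many generators, factoriality also follows from the
conjugate variables of Miyagawa and Speicher \cite{MS} together with a theorem
of Dabrowski \cite{Da}.

Here we replace the asymptotic analysis by one identity. The Fock space is the
tensor product of the Fock space of the single vector $e$ with $\ker l^*(e)$,
and in this picture the difference between left and right multiplication by
$W(e)$ is
$$s\tens(1-q^N)-1\tens(b+b^*),$$
where $s$ is the one-variable $q$-Gaussian, $N$ is the length of words and $b$
is bounded. The kernel of this operator is easily found, because $s$ has no
eigenvalue. We need no Wick formula, norm estimate or weakly null sequence, and
we use neither the trace property of the vacuum, nor the description of the
commutant, nor second quantization.

The tensor decomposition is a case of the Wold decomposition of J\o rgensen,
Schmitt and Werner \cite{JSW}, and we reprove it. Kernels of annihilation
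operators also play a role in the work on $q$-Gaussians in \cite{PSW} and
\cite[Section 6]{KP}. Relation \eqref{lr} below is well known and underlies
\cite{SW}. The reduction to a kernel computation is Ricard's, and the last step
is the usual compact operator argument from the theory of weak mixing. What we
have not found in the literature is the above identity and its use for this
problem.

\section{Preliminaries}

We fix $-1<q<1$ and put $[k]_q=1+q+\dots+q^{k-1}$ and
$[k]_q!=[1]_q\cdots[k]_q$, with $[0]_q!=1$ and $0^0=1$. Let $\cH_\R$ be a real
Hilbert space of any dimension and $\cH$ its complexification. Scalar products
are linear in the first variable.

We take from \cite{BS} (see also \cite{BKS}) the construction of the $q$-Fock
space
$$\F=\bigoplus_{n\ge0}\cH^{\tens n},\qquad \cH^{\tens0}=\C\Omega,\quad
\|\Omega\|=1.$$
Here $\cH^{\tens n}$ is the completion of the span of the words of length $n$
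for the positive definite form
$$\langle f_1\tens\dots\tens f_n,\,g_1\tens\dots\tens g_n\rangle
=\sum_{\sigma\in S_n}q^{|\sigma|}\prod_{i=1}^n(f_i,g_{\sigma(i)}),$$
and $|\sigma|$ counts the inversions of $\sigma$. For $f\in\cH_\R$, the creation
operators $l(f)\xi=f\tens\xi$ and $l_r(f)\xi=\xi\tens f$ are bounded. The
adjoint $l^*(f)$ of $l(f)$ kills $\Omega$ and satisfies
$$l^*(f)(f_1\tens\dots\tens f_n)=\sum_{i=1}^nq^{i-1}(f_i,f)\,
f_1\tens\dots\tens\widehat{f_i}\tens\dots\tens f_n,$$
where the letter under the hat is omitted.

Let $D=q^N$ be the self-adjoint contraction equal to $q^n$ on $\cH^{\tens n}$.
Left and right creation operators commute with each other. Isolating the first
or the last term of the sum above gives, for $f,g\in\cH_\R$,
\begin{align}
l^*(f)\,l(g)-q\,l(g)\,l^*(f)&=(f,g)\,Id,\label{ll}\\
l^*(f)\,l_r(g)-l_r(g)\,l^*(f)&=(f,g)\,D.\label{lr}
\end{align}

Put $W(f)=l(f)+l^*(f)$, $W_r(f)=l_r(f)+l_r^*(f)$ and
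$\g=\{W(f)\,;\,f\in\cH_\R\}''$. We use two standard facts.
\begin{itemize}
\item Each $W_r(g)$ commutes with $\g$. Indeed, by \eqref{lr} and its adjoint,
$[W(f),W_r(g)]=(f,g)(D-D)=0$.
\item The vector $\Omega$ is separating for $\g$. Indeed,
$W_r(f_n)\cdots W_r(f_1)\Omega$ equals $f_1\tens\dots\tens f_n$ plus a
combination of shorter words, so $\Omega$ is cyclic for the commutant.
\end{itemize}

The ordinary tensor product of Hilbert spaces is written $\tens_2$, to
distinguish it from the concatenation of words.

\section{The main result}

Fix a unit vector $e\in\cH_\R$, and let $E_e$ be the closed span of the
orthogonal vectors $e^{\tens k}$, $k\ge0$, for which
$\|e^{\tens k}\|^2=[k]_q!$. This subspace reduces $l(e)$, and we set
$$a=l(e)|_{E_e},\qquad s=a+a^*=W(e)|_{E_e}.$$
As $s^k\Omega$ equals $e^{\tens k}$ plus shorter terms, $\Omega$ is cyclic for
$s$. The spectral measure of $s$ at $\Omega$ is absolutely continuous
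\cite[Theorem 1.10]{BKS}, so \emph{$s$ has no eigenvalue}. Remark \ref{atoms}
gives a direct proof of this last fact.

\begin{thm}[Ricard]\label{main}
For every unit vector $e\in\cH_\R$, the algebra $W(e)''$ is maximal abelian in
$\g$.
\end{thm}

\begin{cor}
If $\dim\cH\ge2$, then $\g$ is a factor.
\end{cor}

\begin{proof}
Choose orthogonal unit vectors $e,f\in\cH_\R$. By the theorem, a central element
$x$ lies in $W(e)''\cap W(f)''$. Hence $x\Omega\in E_e\cap E_f=\C\Omega$, and
$x$ is a scalar because $\Omega$ is separating.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $l=l(e)$, $r=l_r(e)$ and $K=\ker l^*$. Since $l^*$ lowers the length by
one, $K$ is the Hilbert sum of the spaces $K_n=K\cap\cH^{\tens n}$, with
$K_0=\C\Omega$. So $D$ restricts to a self-adjoint operator $d$ on $K$. The
operator $c=1-d$ equals $1-q^n$ on $K_n$, and therefore
\begin{equation}\label{pos}
c\ge0,\qquad \ker c=\C\Omega .
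\end{equation}

\medskip
\noindent\emph{Step 1: the left creation operator.}
For $\eta\in K$ and $k\ge1$, relation \eqref{ll} gives
$l^*l^k\eta=[k]_q\,l^{k-1}\eta$ by induction. It follows that
$$\langle l^j\eta,l^k\zeta\rangle=\delta_{jk}\,[k]_q!\,\langle\eta,\zeta\rangle
\qquad(\eta,\zeta\in K).$$
Thus $U(e^{\tens k}\tens_2\eta)=l^k\eta$ defines an isometry
$U:E_e\tens_2K\to\F$. Its range is closed, contains $K$ and is invariant under
$l$. Since $\cH^{\tens n}=K_n\oplus\overline{l\,\cH^{\tens(n-1)}}$ for $n\ge1$,
the range contains every $\cH^{\tens n}$, by induction. So $U$ is unitary, and
by construction
$$U^*lU=a\tens1,\qquad U(E_e\tens_2\C\Omega)=E_e .$$

\medskip
\noindent\emph{Step 2: the right creation operator.}
Let $\eta\in K$. Then $l^*r\eta=d\eta$ by \eqref{lr}, and $l^*l\,d\eta=d\eta$ by
\eqref{ll}. Hence $b\eta=r\eta-l\,d\eta$ belongs to $K$, and this defines
$b\in B(K)$. As $r$ commutes with $l$,
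$$r\,l^k\eta=l^k\,r\eta=l^{k+1}d\eta+l^k\,b\eta,$$
which says that $U^*rU=a\tens d+1\tens b$. Adding the adjoints, we obtain
\begin{equation}\label{key}
T:=U^*\big(W(e)-W_r(e)\big)U=s\tens c-1\tens(b+b^*).
\end{equation}

\medskip
\noindent\emph{Step 3: the kernel of $W(e)-W_r(e)$ is contained in $E_e$.}
Suppose that $T\xi=0$. Let $\rho$ be the reduced density operator of the vector
$(1\tens c^{1/2})\xi$, that is, the positive trace class operator on $E_e$ with
$$\Tr(\rho y)=\langle(y\tens c)\xi,\xi\rangle\qquad(y\in B(E_e)).$$
By \eqref{key}, $[T,y\tens1]=[s,y]\tens c$. As $T$ is self-adjoint and kills
$\xi$,
$$0=\langle[T,y\tens1]\xi,\xi\rangle=\Tr(\rho\,[s,y])=\Tr([\rho,s]\,y)$$
for every $y$, so $\rho$ commutes with $s$. A nonzero eigenvalue of the compact
operator $\rho$ would have a finite dimensional eigenspace invariant under $s$,
and $s$ would have an eigenvalue. Therefore $\rho=0$, and
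$\|(1\tens c^{1/2})\xi\|^2=\Tr\rho=0$. By \eqref{pos},
$\xi\in E_e\tens_2\C\Omega$, that is, $U\xi\in E_e$.

\medskip
\noindent\emph{Conclusion.}
Let $x\in\g$ commute with $W(e)$. Then
$$W(e)x\Omega=xW(e)\Omega=xW_r(e)\Omega=W_r(e)x\Omega,$$
so $x\Omega\in E_e$ by Step 3. Consequently
$xW(e)^k\Omega=W(e)^kx\Omega\in E_e$ for all $k$, and $x$ leaves $E_e$
invariant. Its restriction commutes with the self-adjoint operator $s$, which
has a cyclic vector, so it equals $h(s)$ for a bounded Borel function $h$. Then
$x\Omega=h(W(e))\Omega$, and $x=h(W(e))\in W(e)''$ since $\Omega$ is separating.
\end{proof}

\begin{rk}\label{atoms}
One can see that $s$ has no eigenvalue without knowing its distribution. Let
$p=D|_{E_e}$. On the vectors $e^{\tens k}$ one checks that
$$[s,a]=-[s,a^*]=p=1-(1-q)aa^*,\qquad pa=q\,ap.$$
It follows that
$$[s,a^3]=[3]_q\,a^2p,\qquad [s,a^2a^*]=(1+q)\,apa^*-a^2p,\qquad
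p^2=p-q(1-q)\,apa^*.$$
Hence $p^2=[s,y]$ for
$y=a-\frac{q(1-q)}{1+q}\big(a^2a^*+a^3/[3]_q\big)$. If $sv=\lambda v$ with
$\lambda\in\R$, then $\|pv\|^2=\langle[s,y]v,v\rangle=0$, as in the virial
theorem. Since $p\Omega=\Omega$, the vector $v$ is orthogonal to $\Omega$, hence
to every $s^k\Omega$, and $v=0$. Thus the only result on $q$-Gaussians that the
proof really requires is the construction of the Fock space and of its bounded
creation operators.
\end{rk}

\begin{rk}
The same proof gives \cite[Theorem 3]{SW} on mixed $q$-Gaussians, defined by a
real symmetric matrix with $\sup|q_{ij}|<1$ and an orthonormal basis $(e_i)$.
For $f=g=e=e_1$, relation \eqref{ll} holds with $q=q_{11}$, and \eqref{lr} holds
with the self-adjoint operator $D$ that multiplies
$e_{i_1}\tens\dots\tens e_{i_n}$ by $q_{1i_1}\cdots q_{1i_n}$. As
$l^*D=q_{11}Dl^*$, this operator preserves $K$. Property \eqref{pos} remains
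true, and the rest of the argument is unchanged.
\end{rk}

\end{document}
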